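# Reentrant superfluidity with density-induced tunneling: rigorous results for the two-dimensional ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density-induced tunneling can remove the phase coherence of lattice bosons and then restore it. In the ground state, this reentrance has so far been obtained from approximations and numerics. We prove it for the square-lattice Bose-Hubbard model at large filling $\nu$, without truncating the occupation numbers. For hopping $t$ and density-induced amplitude $T$, the phase is governed by $J=t+(2\nu-1)T$. As $T$ decreases, an almost complete uniform condensate gives way to a gapped Mott insulator near $J=0$, and then to an almost complete staggered condensate. Along every line $t=t_0+\theta T$ with $0<\theta\le1$, all three phases are established in the thermodynamic limit. At strictly fixed $t$, the revived phase has a sign problem. There we prove order on all tori up to a size exponential in $\nu$, and in infinite volume down to exponentially weak pinning fields.

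---

Interactions between bosons in an optical lattice change the way the particles move. The leading correction to the hopping is density-induced tunneling (DIT), whose amplitude grows with the number of particles on a bond [1]. At high filling it can exceed the bare hopping. When the two have opposite signs, they can cancel.

Krzywicka and Polak [2] studied the two-dimensional Bose-Hubbard model with DIT by mapping it approximately onto dissipative quantum rotors. They reported that DIT first destroys the superfluid and then revives it, until a cutoff is reached. Destructive interference between the two tunneling processes had been found numerically in one dimension by Kraus et al. [3]. For dipolar bosons on the square lattice, Suthar et al. [4] found an incompressible region between a uniform and a staggered superfluid. Related quantum Monte Carlo studies are Refs. [5,6]. The cancellation mechanism used below is that of Refs. [3,4]. To our knowledge, no proof of the resulting sequence of phases has been published.

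Mott insulators can be treated by convergent expansions [7,8]. The difficulty lies with the superfluids. The classical proofs of condensation for lattice bosons use reflection positivity and require hard-core particles at half filling [9,10]. They do not apply here. Moreover, for $tT<0$ the hopping amplitude changes sign with the occupation, so the path integral is not positive.

Our method belongs to a different line of work. Benjamini, Pemantle and Peres [11] constructed random paths that rarely meet. Averages over such paths were used for detecting hidden trails [12], for group synchronization [13], and for symmetry breaking on the Nishimori line [14]. Recently they were used to prove condensation in the dilute three-dimensional hard-sphere gas [15]. From these works we take the idea of averaging a likelihood ratio over routes, so that only encounters between routes contribute to its second moment.

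We apply this idea to one extra world line in two space dimensions and imaginary time. The second moment is then a product of operators, which we bound for unbounded, occupation-dependent hopping. The resulting estimate holds for every low-energy state, whatever its signs. This is what allows us to reach the revived phase.

## I. Model

On the torus $\Lambda=(\mathbb Z/L\mathbb Z)^2$, with $L\ge4$ even, consider

$$
H=\sum_i\Big[\frac U2 n_i(n_i-1)-\mu n_i\Big]-\sum_{\langle i,j\rangle}\Big\{a_i^\dagger\big[t+T(n_i+n_j)\big]a_j+\text{h.c.}\Big\},\tag{1}
$$

where $U>0$ and each bond is counted once. This is the model of Ref. [2], up to the normalization of $t$ and $T$. We set $\mu=U(\nu-\frac12)$ with $\nu$ a positive integer, which is the center of the $\nu$-th Mott lobe. Ground states are taken in the full Fock space.

Let $m_i=n_i-\nu$. For a bond $b=\{i,j\}$, let $s_b=n_i+n_j$ and $K_b=a_i^\dagger a_j+a_j^\dagger a_i$. Up to a constant, $H=H_{f_0}$, where

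$$
H_f=\frac U2\sum_i m_i^2-\sum_b f(s_b)K_b,\qquad f_0(s)=t+T(s-1).\tag{2}
$$

The effective hopping and our small parameter are

$$
J=f_0(2\nu)=t+(2\nu-1)T,\qquad \zeta=\frac{U^2+J^2+\nu^2T^2}{\nu U|J|}.\tag{3}
$$

For $\nu|T|\lesssim U$, small $\zeta$ means $U/\nu\ll|J|\ll\nu U$.

The substitution $a_x\to(-1)^{x_1+x_2}a_x$ reverses the signs of both $t$ and $T$. We therefore define $\varsigma_x=1$ if $J>0$, and $\varsigma_x=(-1)^{x_1+x_2}$ if $J<0$.

The operator $K_b$ commutes with $s_b$ and satisfies $\pm K_b\le s_b$. Consequently, a Hermitian operator whose matrix elements in the occupation basis are dominated in modulus by those of $v(s_b)K_b$, with $v\ge0$, lies between $\pm v(s_b)s_b$. We use this repeatedly. The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

## II. Method

In this section $J>0$ and $\zeta$ is sufficiently small. Put

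$$
\mathcal E=\nu J,\qquad g=\mathcal E/U,\qquad \Delta=U+J+\nu|T|.
$$

Equation (3) gives

$$
\begin{gathered}
\zeta^{-1}\le g\le\zeta\nu^2,\qquad \nu\ge2/\zeta,\qquad J/\nu\le\zeta U,\qquad \nu T^2/J\le\zeta U,\\
2|T|\le\zeta\min(U,J),\qquad \Delta^2\le3\zeta U\mathcal E.
\end{gathered}\tag{4}
$$

### A. Local energy bounds

We consider amplitudes with

$$
f(2\nu)=J,\qquad |f(s+1)-f(s)|\le|T|.\tag{5}
$$

With $\sigma=m_i+m_j$, the energy of the bond $b=\{i,j\}$ is bounded in modulus by

$$
B_b:=|f(s_b)|s_b\le(J+|T||\sigma|)(2\nu+|\sigma|)\le4\mathcal E+4\zeta U(m_i^2+m_j^2).\tag{6}
$$

Here we used $J|\sigma|\le\mathcal E+J\sigma^2/4\nu$ and $2\nu|T||\sigma|\le\mathcal E+\nu T^2\sigma^2/J$, together with Eq. (4).

Thus $H_f$ has ground states. Let $E_f$ be their energy and let $\mathcal H=H_f-E_f\ge0$. Let $Q_x^M$ be the projector onto $|m_x|>M$.

**Lemma 1.** *For every $f$ satisfying Eq. (5), every site $x$ and every $M\ge40\sqrt g$,*

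$$
Um_x^2\le4\mathcal H+64\mathcal E,\tag{7}
$$

$$
Um_x^2Q_x^M\le8\mathcal H+64\mathcal E\,2^{-M/2},\tag{8}
$$

$$
Um_x\le\tfrac14\mathcal H+C\Delta.\tag{9}
$$

The proof is in Appendix A. It does not require $f$ to be positive.

### B. Adding a world line

Now suppose also that, for some $\Gamma\ge1$ and with $\eta=2|T|/J$,

$$
\begin{gathered}
f(s)\ge\frac{J}{\Gamma\nu}\quad\text{and}\quad f(s)\le(1+\eta)f(s+1)\quad\text{for } s\ge1,\\
f(s)\ge J/3\quad\text{for } s\ge\nu.
\end{gathered}\tag{10}
$$

The rest of this section proves the following estimate.

**Proposition 2.** *Assume Eqs. (5) and (10), and let $\Gamma\zeta\le c$. Put $\delta=(\Gamma\zeta)^{1/3}$. Let $\Phi$ be a normalized state of definite particle number, with $e=\langle\Phi,\mathcal H\Phi\rangle\le U/L$. Then for all $x\neq y$,*

$$
\operatorname{Re}\langle\Phi,a_x^\dagger a_y\Phi\rangle\ge\nu\big[1-C(\delta+Le/U)^{1/2}\big].\tag{11}
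$$

Let $\Phi$ have $N$ particles. All sectors of fixed particle number are finite dimensional. For an occupation configuration $X$, write $V(X)=\frac U2\sum_i(X_i-\nu)^2-E_f$. Let $1_x$ denote one particle at $x$. A jump from $X$ to $Y=X-1_i+1_j$ along a bond has the amplitude

$$
A(X,Y)=f(X_i+X_j)\sqrt{X_i(X_j+1)}>0.
$$

A *history* $\omega$ is a piecewise constant configuration on $[0,\tau]$ that changes by such jumps. Its weight is

$$
w(\omega)=e^{-\int_0^\tau V(\omega(u))\,du}\prod_{\rm jumps}A .
$$

By the Dyson series, $\langle Y|e^{-\tau\mathcal H}|X\rangle$ is the integral of $w$ over histories from $X$ to $Y$. The integral sums over jump sequences and integrates over their ordered times.

Divide $[0,\tau]$ into $6L$ slots of length $\tau_0$, to be fixed below. A *route* $\gamma$ leads from $x$ to $y$, and in each slot it either stays in place or takes one nearest-neighbor step. Let $|\gamma|$ be its number of steps. The route will be random, with the law given in Sec. II D.

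Let $\omega$ be a history of $N+1$ particles. A *marking* $\pi$ of $\omega$ along $\gamma$ selects, for each step of $\gamma$, one jump of $\omega$ on the same directed bond and in the same slot. This defines a world line from $x$ to $y$. We admit the marking if subtracting this world line from $\omega$ leaves nonnegative occupations, and we call the remaining $N$-particle history $\omega_\pi$. Define

$$
F(\omega)=\mathbb E_\gamma\Big[\tau_0^{-|\gamma|}\sum_\pi\frac{w(\omega_\pi)}{w(\omega)}\Big],\qquad
\varphi(\omega)=\overline{\Phi(\omega(\tau)-1_y)}\,\Phi(\omega(0)-1_x),
$$

where $\Phi$ vanishes on configurations with a negative entry.

Let $S_x$ be the isometry $|X\rangle\mapsto|X+1_x\rangle$. For a fixed route, a pair $(\omega,\pi)$ is the same as an $N$-particle history together with one time for each step. Integrating over these times cancels the factor $\tau_0^{-|\gamma|}$. Hence

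$$
\int\varphi w=\langle S_y\Phi,e^{-\tau\mathcal H}S_x\Phi\rangle,\qquad
\int\varphi wF=\langle\Phi,e^{-\tau\mathcal H}\Phi\rangle.\tag{12}
$$

The same identities hold for $|\varphi|$ and $|\Phi|$, the modulus being taken in the occupation basis. We will show that $F$ is close to one, so that the two quantities in Eq. (12) nearly agree.

### C. Second moment

The product $wF^2$ involves two independent routes and two markings, with weight $w(\omega_\pi)w(\omega_{\pi'})/w(\omega)$. Suppose the two world lines sit at $p$ and $q$. Between marked jumps, this weight is generated by a symmetric matrix $\mathcal H_{pq}$ on the configurations with $X_p\ge1$ and $X_q\ge1$. Its entries are

$$
\begin{aligned}
\mathcal H_{pq}(X,X)&=V(X-1_p)+V(X-1_q)-V(X),\\
\mathcal H_{pq}(X,Y)&=-\frac{A(X-1_p,Y-1_p)\,A(X-1_q,Y-1_q)}{A(X,Y)}.
\end{aligned}\tag{13}
$$

A jump marked only by the first world line contributes $A(X-1_q,Y-1_q)/A(X,Y)$. This factor equals one unless $q$ lies on the bond, and by Eq. (10) it never exceeds $1+\eta$. The same holds for the second world line. A jump marked by both contributes $1/A(X,Y)$. Summing over histories slot by slot gives

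$$
\int|\varphi|wF^2=\mathbb E_{\gamma,\gamma'}\big\langle S_y|\Phi|,\,P_{6L}\cdots P_1S_x|\Phi|\big\rangle,\tag{14}
$$

where $P_r$ has nonnegative entries and depends only on the two routes in slot $r$.

Call a slot a *contact* if, in that slot, a site of one route equals or neighbors a site of the other.

*Slots without contact.* If $p$ and $q$ are neither equal nor adjacent, no term of $H_f$ involves both. After the relabeling $X\to X-1_p-1_q$, the matrix (13) is exactly $\mathcal H$ in the sector of $N-1$ particles, so it is nonnegative. Each marked jump acts as a shift of norm at most one, averaged over its time. Therefore $\|P_r\|\le1$.

*Evolution during a contact.* Let $\Psi\ge0$ be a vector on which $\mathcal H_{pq}$ acts, and put $\Psi'(Z)=\Psi(Z+1_p)$. We have $V(X)-V(X-1_q)=U(X_q-\nu-\frac12)$. Using also the bound $1+\eta$ on the amplitude ratio, we obtain

$$
\begin{aligned}
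\langle\Psi,\mathcal H_{pq}\Psi\rangle&\ge\Big\langle\Psi',\Big[\mathcal H-U(m_q+1)-\eta\sum_{b\ni q}B_b\Big]\Psi'\Big\rangle\\
&\ge\big\langle\Psi',(\tfrac12\mathcal H-\kappa)\Psi'\big\rangle.
\end{aligned}\tag{15}
$$

Here $\kappa=C_1\Delta$, with an absolute constant $C_1\ge1$. The second line uses Eq. (9) and the bound $\eta\sum_{b\ni q}B_b\le\frac14\mathcal H+C\nu|T|$. The latter follows from Eqs. (6) and (7), since $\eta\le\zeta$ and $\eta\mathcal E=2\nu|T|$.

The off-diagonal entries of $\mathcal H_{pq}$ are nonpositive, so its lowest eigenvalue is attained on a nonnegative vector. Thus $\|e^{-u\mathcal H_{pq}}\|\le e^{\kappa u}$. We choose

$$
\tau_0=\delta/\kappa\le1/U.
$$

The part of $P_r$ without a doubly marked jump then has norm at most $(1+\eta)^2e^{\delta}\le1+C\delta$.

*Doubly marked jumps.* If both routes step from $p$ to $p'$, then $P_r$ has the additional term

$$
\frac1{\tau_0^2}\int_0^{\tau_0}e^{-(\tau_0-u)\mathcal H_{p'p'}}\,R\,e^{-u\mathcal H_{pp}}\,du.\tag{16}
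$$

Here $R|Z+1_p\rangle=\rho(Z)|Z+1_{p'}\rangle$, with $\rho(Z)=1/A(Z+1_p,Z+1_{p'})$.

If $Z_p$ and $Z_{p'}$ are both at least $\nu/2$, then $A\ge\mathcal E/6$. In all cases $A\ge J/\Gamma\nu$. We use $Q_x^{\nu/2}\le4m_x^2Q_x^{\nu/2}/\nu^2$ and Eq. (8) with $M=\nu/2$, which is allowed because $g\le\zeta\nu^2$. Since $g2^{-\nu/4}\le C$, this gives

$$
\rho\le\frac6{\mathcal E}+\frac{\Gamma\nu}{J}\big(Q_p^{\nu/2}+Q_{p'}^{\nu/2}\big)\le\frac{C\Gamma}{U\mathcal E}(U+\mathcal H).\tag{17}
$$

For $\Psi\ge0$, the vector $\Psi_u=e^{-u\mathcal H_{pp}}\Psi$ is nonnegative, and Eq. (15) implies

$$
\frac{d}{du}\|\Psi_u\|^2\le-\langle\Psi_u',\mathcal H\Psi_u'\rangle+2\kappa\|\Psi_u\|^2.
$$

As $U\tau_0\le\kappa\tau_0\le1$, it follows that

$$
\int_0^{\tau_0}\langle\Psi_u',(U+\mathcal H)\Psi_u'\rangle\,du\le C\|\Psi\|^2.
$$

The same holds with $p'$ in place of $p$. Now test the operator (16) between two nonnegative vectors, and apply the Cauchy-Schwarz inequality with weight $\rho$. By Eqs. (17) and (4), its norm is at most

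$$
\frac{C\Gamma}{U\mathcal E\tau_0^2}=\frac{C\Gamma\kappa^2}{U\mathcal E\delta^2}\le\frac{C\Gamma\zeta}{\delta^2}=C\delta.
$$

Every contact slot therefore has $\|P_r\|\le1+C\delta$, and Eq. (14) yields

$$
\int|\varphi|wF^2\le\mathbb E\,(1+C\delta)^{\#\,\text{contacts}}.\tag{18}
$$

### D. Choice of routes and coherence

Ordinary random walks in two dimensions meet too often for Eq. (18) to be useful. We use Theorem 1.1(a) of Ref. [11] instead. For each $\alpha<1$, it provides an integer-valued process with steps $\pm1$ whose conditional probability of being at a given point $l$ steps later, given any past, is at most $C_\alpha l^{-\alpha}$.

Take $\alpha=3/4$. Let $\xi_k\in\mathbb Z^2$ consist of two independent copies of this process, started at zero. Fix a nearest-neighbor path $d_0=x,\dots,d_{2L}=y$, with pauses allowed. The route passes through the points

$$
\gamma_k=d_k+\xi_{\min(k,2L-k)}\pmod L,\qquad k=0,\dots,2L.
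$$

It moves from $\gamma_k$ to $\gamma_{k+1}$ in three slots: one for $d$, and one for each coordinate of $\xi$.

A contact in any of these three slots requires $\gamma_k$ and $\gamma'_k$ to be within lattice distance 7. Hence there are at most $6\mathcal N$ contacts, where $\mathcal N$ counts the $k\in\{0,\dots,L\}$ for which $\xi_k$ and $\xi'_k$ are within distance 7 on the torus.

Condition on all of $\xi'$ and on $\xi_0,\dots,\xi_k$. For $1\le l\le L$, each coordinate of $\xi_{k+l}$ has at most 45 reachable values that allow such an encounter, namely 15 residues with at most three representatives each. The probability of an encounter at time $k+l$ is therefore at most $Cl^{-3/2}$. Let $C_2$ be the sum of these bounds over all $l\ge1$. Expanding over ordered encounter times gives, for $0\le v<1/C_2$,

$$
\mathbb E(1+v)^{\mathcal N}\le(1+v)\sum_{k\ge0}(C_2v)^k.
$$

With $1+v=(1+C\delta)^6$, Eq. (18) becomes

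$$
\int|\varphi|wF^2\le1+C\delta,\tag{19}
$$

uniformly in $L$, $x$ and $y$.

Because $f>0$, we have $\langle|\Phi|,\mathcal H|\Phi|\rangle\le e$. Equation (12) for $|\Phi|$ then gives $\int|\varphi|wF\ge1-\tau e$ and $\int|\varphi|w\le1$. Together with Eq. (19),

$$
\Big|\int\varphi w(F-1)\Big|^2\le\int|\varphi|w(F-1)^2\le C\delta+2\tau e.
$$

Since $\tau\le6L/U$, Eq. (12) for $\Phi$ implies

$$
\operatorname{Re}\langle S_y\Phi,e^{-\tau\mathcal H}S_x\Phi\rangle\ge1-\vartheta,\qquad\vartheta=C(\delta+Le/U)^{1/2}.
$$

This holds for every $y$, including $y=x$. All the unit vectors $S_y\Phi$ are thus within $\sqrt{2\vartheta}$ of the single vector $e^{-\tau\mathcal H}S_x\Phi$, whose norm is at most one. Therefore $\operatorname{Re}\langle S_y\Phi,S_x\Phi\rangle\ge1-4\vartheta$.

Finally, $a_x^\dagger=S_x\sqrt{n_x+1}$, so Eqs. (7) and (4) give

$$
\|(a_x^\dagger/\sqrt\nu-S_x)\Phi\|^2\le\nu^{-2}\langle(m_x+1)^2\rangle\le C\zeta.
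$$

This proves Proposition 2. ∎

## III. Results

### A. Uniform and staggered superfluids

**Theorem 3.** *There are absolute constants $c,C>0$ such that the following hold for the Hamiltonian (1).*

*(a) Let $t\neq0$ and $T/t\ge0$, and put $\Gamma=1+2T/t$. If $\Gamma\zeta\le c$, then for every $L$, every ground state and all $x\ne y$,*

$$
\varsigma_x\varsigma_y\operatorname{Re}\langle a_x^\dagger a_y\rangle\ge\nu\big[1-C(\Gamma\zeta)^{1/6}\big].\tag{20}
$$

*(b) Let $t$ and $T\neq0$ have arbitrary signs, and let $\zeta\le c$. Then Eq. (20), with $\Gamma$ replaced by 1, holds in every ground state whenever*

$$
L\le\ell:=2^{|J|/(32|T|)}.
$$

*(c) Under the assumptions of (b), let $O=\sum_x\varsigma_x(a_x+a_x^\dagger)$. For every $h\ge U/\ell^3$, the ground states of $H-hO$ satisfy*

$$
\liminf_{L\to\infty}\langle O\rangle/L^2\ge\sqrt\nu/2.
$$

By Eq. (7), the ground-state density of $H$ is $\nu[1+O(\sqrt\zeta)]$. Equation (20) thus places almost all particles at momentum $(0,0)$ if $J>0$, and at $(\pi,\pi)$ if $J<0$.

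*Proof.* By the sublattice substitution we may assume $J>0$. Since $H$ and $a_x^\dagger a_y$ conserve particle number, in (a) and (b) it suffices to treat ground states of definite particle number.

(a) Here $t>0$ and $T\ge0$, so $f_0$ is nondecreasing. For $s\ge1$ we have $f_0(s)\ge t\ge J/\Gamma\nu$, and also $f_0(\nu)\ge J/3$. Thus Eqs. (5) and (10) hold, and Proposition 2 applies with $e=0$.

(b) Compare $H$ with $H_f$ for $f=\max(f_0,J/2)$. This amplitude satisfies Eqs. (5) and (10) with $\Gamma=1$. Put $M=J/(4|T|)$. Equation (4) gives $g\le16\zeta M^2$, so Eq. (8) is available for this $M$.

The two amplitudes differ on a bond $\{i,j\}$ only if $|\sigma|>2M$. In that case $\max(|m_i|,|m_j|)>M$ and $0\le f-f_0\le|T||\sigma|$. Hence

$$
|f-f_0|\,s_b\le\Big(\frac{\nu|T|}M+|T|\Big)\sigma^2\le20\zeta U\big(m_i^2Q_i^M+m_j^2Q_j^M\big).
$$

We sum over bonds and use Eq. (8). Since $\mathcal E2^{-M/2}\le16UM^22^{-M/2}\le CU2^{-3M/8}$, we get

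$$
\pm(H_{f_0}-H_f)\le C\zeta L^2\big(\mathcal H+U\ell^{-3}\big).\tag{21}
$$

Lemma 1 applies to both amplitudes, so $\mathcal H$ in Eq. (21) may be either $H_f-E_f$ or $H_{f_0}-E_{f_0}$.

Evaluating Eq. (21) in the two ground states gives

$$
|E_f-E_{f_0}|\le C\zeta L^2U\ell^{-3}.\tag{22}
$$

It also shows that a ground state of $H$ has excitation energy $e\le C\zeta L^2U\ell^{-3}$ with respect to $H_f$. For $L\le\ell$ this means $Le/U\le C\zeta$. Proposition 2, which makes no assumption on the signs of $\Phi$, now proves (b).

(c) We use the trial state of Kaplan, Horsch and von der Linden [16]. Let $\psi$ be a ground state of $H_f$ with definite particle number. Proposition 2 applies to $\psi$ for every $L$ and gives $\|O\psi\|^2\ge\nu L^4$.

Put $\chi=O\psi/\|O\psi\|$ and $\Phi=(\psi+\chi)/\sqrt2$. Then $\langle O\rangle_\Phi=\|O\psi\|\ge\sqrt\nu L^2$, and

$$
\langle H_f-E_f\rangle_\Phi=\frac{\langle[O,[H_f,O]]\rangle_\psi}{4\|O\psi\|^2}\le\frac{\text{const}}{L^2}.
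$$

The constant is independent of $L$. Indeed, the double commutator is a sum of at most $CL^2$ local terms of polynomial growth, and Eq. (8) bounds all occupation moments in $\psi$.

Equations (21) and (22) give $\langle H_{f_0}\rangle_\Phi\le E_{f_0}+\text{const}+C\zeta L^2U\ell^{-3}$. By the variational principle, a ground state of $H-hO$ therefore has

$$
h\langle O\rangle\ge h\sqrt\nu L^2-\text{const}-C\zeta L^2U\ell^{-3}.
$$

Dividing by $hL^2$ proves (c). ∎

### B. Mott insulator

**Theorem 4.** *There is an absolute constant $c_0>0$ with the following property. Let $\nu\ge1$, $\nu|J|\le c_0U$ and $\nu|T|\le c_0U$. Then $H$ has a unique ground state, with exactly $\nu L^2$ particles and a spectral gap bounded below uniformly in $L$. The occupation of every momentum mode is bounded uniformly in $L$. The same holds if $\mu$ is shifted by at most $c_0U$.*

*Proof.* We use Theorem 1 of Yarotsky [8], which allows infinite-dimensional site spaces. Let $h_x$ be the translates of a finite-range operator that is diagonal in a product basis. Assume that on its support it has a nondegenerate product ground state of energy zero and a gap of at least one. Let $\phi_x$ be the translates of a symmetric form on the same support. The theorem gives $\alpha,\beta>0$, depending only on the dimension and the range, such that $\pm\phi_x\le\alpha h_x+\beta$ implies that $\sum_x(h_x+\phi_x)$ has a unique, uniformly gapped ground state on the torus.

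Take $h_x$ to be the sum of $m^2$ over $x$ and its right and upper neighbors. Take $\phi_x$ to be $6/U$ times the two corresponding bond terms. Then $H_{f_0}=\frac U6\sum_x(h_x+\phi_x)$. Since $\sigma$ is an integer,

$$
|f_0(s_b)|s_b\le2\nu|J|+(|J|+3\nu|T|)\sigma^2.
$$

Hence $\pm\phi_x\le96c_0h_x+24c_0$. A shift of $\mu$ by at most $c_0U$ adds at most $6c_0h_x$ to this bound, because $|m_x|\le m_x^2$. The theorem applies for small $c_0$.

Uniqueness persists as $\phi_x$ is scaled to zero, so by continuity the particle number is $\nu L^2$. If $\Delta_{\rm gap}$ is the gap and $a_k$ is a momentum mode, then

$$
\Delta_{\rm gap}\langle a_k^\dagger a_k\rangle\le\langle[a_k^\dagger,[H,a_k]]\rangle.
$$

The double commutator is a lattice average of local terms that are at most quadratic in the bosonic operators. By translation invariance, its expectation is bounded uniformly in $L$ and $k$. ∎

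### C. Reentrance

We now vary $T$ along the line $t=t_0+\theta T$, with $0\le\theta\le1$. The choice $\theta=0$ is Eq. (1) at fixed $t$. The choice $\theta=1$ keeps the bare hopping $t_0$ fixed when the DIT operator is ordered as $(n_i+n_j)a_i^\dagger a_j$. The effective hopping vanishes at

$$
T_*=-\frac{t_0}{2\nu-1+\theta}.
$$

**Theorem 5.** *Fix $\varepsilon>0$ and $\theta\in[0,1]$. Choose $g_0$ sufficiently large, then $\nu$ sufficiently large, and set $t_0=g_0U/\nu$. As $T$ decreases, the ground states pass through the following regimes.*

1. *For $0\le T\le t_0$, they are uniform superfluids: $\operatorname{Re}\langle a_x^\dagger a_y\rangle\ge(1-\varepsilon)\nu$ for all $x\neq y$ and all $L$.*
2. *For $|T-T_*|\le c_0U/(2\nu^2)$, the ground state is the gapped Mott insulator of Theorem 4, for all $L$.*
3. *For $-t_0\le T\le2T_*$ and $L\le2^{\nu/33}$, they have staggered order:*
$$
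(-1)^{x_1+x_2+y_1+y_2}\operatorname{Re}\langle a_x^\dagger a_y\rangle\ge(1-\varepsilon)\nu\qquad(x\neq y).\tag{23}
$$
*As $L\to\infty$, every staggered field $h\ge U2^{-\nu/11}$ produces an order parameter $\langle O\rangle/L^2$ of at least $\sqrt\nu/2$.*
4. *If $\theta>0$ and $-3t_0/\theta\le T\le-2t_0/\theta$, then Eq. (23) holds for all $L$.*

*Proof.* In regimes 1 and 3 we have

$$
t_0\le|J|\le3\nu t_0,\qquad|J|\ge(\nu-\tfrac12)|T|,\qquad|T|\le t_0.
$$

These give $\zeta\le1/g_0+5g_0/\nu$. In regime 1, $J>0$ and $\Gamma\le3$, so Theorem 3(a) applies. In regime 3, $J<0$ and $\ell\ge2^{\nu/33}$, so Theorem 3(b,c) applies.

In regime 2, $\nu|J|\le c_0U$. Also $\nu|T|\le t_0+|J|\le c_0U$ for large $\nu$, so Theorem 4 applies.

In regime 4, $-2t_0\le t\le-t_0$. Thus $t$ and $T$ are both negative, and $\Gamma\le1+6/\theta$. Moreover, $\nu t_0\le|J|\le8\nu t_0/\theta$ and $|J|\ge\nu|T|$. Hence $\zeta\le1/(\nu g_0)+11g_0/(\theta\nu)$, which tends to zero as $\nu\to\infty$. Theorem 3(a) applies again. ∎

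The bounds also fix the scale of the insulating window. For $CU/\nu\le|J|\le t_0$ and large $\nu$, the parameter $\zeta$ is small and $\ell$ is exponential in $\nu$. Theorem 3(b) therefore gives coherence on exponentially large tori as soon as $|T-T_*|$ exceeds a constant times $U/\nu^2$. This matches the Mott window of regime 2 up to a constant factor.

### D. Cutoff

The exact Hamiltonian has an elementary cutoff: it is bounded below for $|T|<U/16$ and unbounded below for $|T|>U/16$. Indeed,

$$
|T|\sum_bs_b^2\le8|T|\sum_in_i^2
$$

proves the first statement. For the second, put $N$ bosons in the uniform orbital if $T>0$, or in the staggered orbital if $T<0$. Their energy is

$$
\Big(\frac U2-8|T|\Big)\frac{N(N-1)}{L^2}+O(N),
$$

which tends to $-\infty$ as $N\to\infty$. All the regimes of Theorem 5 lie well inside the stable range.

## IV. Conclusions

We have derived the loss and revival of ground-state coherence directly from the Bose-Hubbard Hamiltonian with DIT in two dimensions. The intermediate phase is a gapped Mott insulator, and the revived condensate has momentum $(\pi,\pi)$. For every positive slope $\theta\le1$, the three phases are established in the thermodynamic limit.

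The proven sequence passes through the region where $t$ and $T$ have opposite signs. When their signs agree, DIT does not destroy the condensate anywhere in the range of Theorem 3(a). In that range there is no decoherence window of the kind proposed in Ref. [2].

Two limitations remain. First, at strictly fixed $t$ we have not proved spontaneous order of the revived phase when $L\to\infty$ is taken before $h\to0$. Our bounds there stop at exponentially large sizes and exponentially small fields. Second, the superfluid bounds require large filling, with constants that we have not optimized. They do not test the low-density critical lines of Ref. [2].

## Appendix A: Low-energy properties of the occupation numbers

We prove Lemma 1. All expectations below are taken in an arbitrary normalized state $\Phi$ with finitely many particles.

*Proof of Eq. (7).* Replace the state of site $x$ by $|\nu\rangle$. This removes the on-site energy at $x$ and the expectations of the four adjacent bond terms, and leaves all other terms unchanged. The new state has energy at least $E_f$, so

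$$
\frac U2m_x^2\le\mathcal H+\sum_{b\ni x}B_b.\tag{A1}
$$

Choose $x$ to maximize $\langle m_x^2\rangle$. Equation (6) then gives

$$
(\tfrac12-32\zeta)U\max_x\langle m_x^2\rangle\le\langle\mathcal H\rangle+16\mathcal E,
$$

which proves Eq. (7).

*Proof of Eq. (8).* For an integer $M\ge1$, put

$$
Q=Q_x^M,\qquad Q'=Q_x^{M-1},\qquad u_M=\max_z\langle m_z^2Q_z^M\rangle.
$$

The terms of $\mathcal H$ that connect $Q$ with $1-Q$ are hops at $x$ between configurations in the range of $Q'$. Since $(1-Q)\mathcal H(1-Q)\ge0$,

$$
\langle Q\mathcal HQ\rangle\le\langle\mathcal H\rangle+\sum_{b\ni x}\langle Q'B_b\rangle.
$$

Applying Eq. (A1) to $Q\Phi$ gives

$$
\frac U2\langle m_x^2Q\rangle\le\langle\mathcal H\rangle+2\sum_{b\ni x}\langle Q'B_b\rangle.
$$

On the range of $Q'$ we have $m_x^2\ge M^2$, and $m_z^2\le m_x^2+m_z^2Q_z^{M-1}$ for every site $z$. Equation (6) therefore yields

$$
u_M\le\frac{2\langle\mathcal H\rangle}U+\Big(\frac{64g}{M^2}+192\zeta\Big)u_{M-1}.
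$$

The bracket is at most $1/2$ for $M\ge M_0=\lceil16\sqrt g\rceil$ and small $\zeta$. We iterate, bounding $u_{M_0}$ by Eq. (7), and obtain

$$
Uu_M\le8\langle\mathcal H\rangle+64\mathcal E\,2^{M_0-M}.
$$

For real $M\ge40\sqrt g$ we have $\lfloor M\rfloor-M_0\ge M/2$. This proves Eq. (8).

*Proof of Eq. (9).* Apply to site $x$ the loss channel that keeps each boson with probability $\lambda=1-16/\nu\ge\frac12$. Its dual action multiplies $(a_x^\dagger)^ka_x^l$ by $\lambda^{(k+l)/2}$. For any function $v$, it therefore maps

$$
v(n_x)\mapsto\mathbb E\,v(n'),\qquad a_x^\dagger v(n_x)\mapsto\sqrt\lambda\,a_x^\dagger\,\mathbb E\,v(n'),
$$

where $n'$ is binomial with parameters $n_x$ and $\lambda$.

The on-site term changes by $U/2$ times

$$
\mathbb E(n'-\nu)^2-m_x^2=(\lambda^2-1)m_x^2+\lambda(1-\lambda)m_x-32\lambda m_x+256+16\lambda.
$$

Since $|m_x|\le m_x^2$, this is at most $-32\lambda m_x+272$.

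By Eq. (5), the change in an adjacent bond term has matrix elements dominated by those of $(1-\lambda)(|f(s_b)|+|T|s_b)K_b$. By Eqs. (4), (6) and (7), the total change of the four bond terms is at most

$$
\frac{16}\nu\sum_{b\ni x}\big(B_b+|T|s_b^2\big)\le\mathcal H+C(J+\nu|T|).
$$

The state after the loss has energy at least $E_f$. Hence $16\lambda Um_x\le2\mathcal H+C\Delta$, which proves Eq. (9). ∎

## References

[1] D.-S. Lühmann, O. Jürgensen and K. Sengstock, New J. Phys. **14**, 033021 (2012).

[2] A. Krzywicka and T. P. Polak, *Reentrant phase behavior in systems with density-induced tunneling*, arXiv:2308.16423.

[3] R. Kraus, K. Biedroń, J. Zakrzewski and G. Morigi, *Superfluid phases induced by the dipolar interactions*, arXiv:2002.02142.

[4] K. Suthar, R. Kraus, H. Sable, D. Angom, G. Morigi and J. Zakrzewski, *Staggered superfluid phases of dipolar bosons in two-dimensional square lattices*, arXiv:2008.00870.

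[5] M. Maik, P. Hauke, O. Dutta, M. Lewenstein and J. Zakrzewski, New J. Phys. **15**, 113041 (2013).

[6] K. Suthar and K.-K. Ng, *Staggered quantum phases of dipolar bosons at finite temperatures*, arXiv:2211.04821.

[7] R. Fernández, J. Fröhlich and D. Ueltschi, *Mott transition in lattice boson models*, arXiv:math-ph/0509060.

[8] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006); arXiv:math-ph/0412040.

[9] T. Kennedy, E. H. Lieb and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).

[10] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[11] I. Benjamini, R. Pemantle and Y. Peres, Ann. Probab. **26**, 1198 (1998); arXiv:math/9701227.

[12] E. Arias-Castro, E. J. Candès, H. Helgason and O. Zeitouni, Ann. Statist. **36**, 1726 (2008).

[13] E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava, *Group synchronization on grids*, arXiv:1706.08561.

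[14] C. Garban and T. Spencer, *Continuous symmetry breaking along the Nishimori line*, arXiv:2109.01617.

[15] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint, github.com/openai/math (2026).

[16] T. A. Kaplan, P. Horsch and W. von der Linden, J. Phys. Soc. Jpn. **58**, 3894 (1989).
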